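\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\s}{\sigma}
\newcommand{\us}{\underline{\sigma}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{On the exact complexity of limit cycles of arbitrary length\\ in asymmetric neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Limit cycles are the temporal patterns that a recurrent neural network can store. We study the mean number $n_L$ of cycles of length $L$ for $N$ binary neurons with Gaussian couplings of symmetry $0<\eta<1$. Hwang, Folli, Lanza, Parisi, Ruocco and Zamponi evaluated a saddle point for the growth rate $\Sigma_L$ of $n_L$ when $L\le3$. They found $\Sigma_2=2\Sigma_1$ and conjectured that every other length has a smaller rate. We prove that, for every $\eta$, the rate is at least $2\Sigma_1$ for all even $L$ and at least $\Sigma_1$ for all odd $L$. On an interval of small $\eta$ that does not depend on $L$, we prove the sharp formula $\log n_L=\gcd(L,2)\Sigma_1N-c_L\sqrt N+O(\log N)$, with $c_L$ given by a finite geometric problem. The formula also holds close to $\eta=1$, where we control all lengths at once and find the stretched-exponential rate at which the average cycle length tends to two. Finally, we prove for all $L$ the two perturbative laws conjectured for the original saddle point.
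\end{abstract}

\section{Introduction}

A recurrent network can hold a memory as a pattern of activity that repeats in time. The number of such patterns, and its dependence on the reciprocity of the synapses, is thus one of the simplest links between connectivity and function. A standard setting for this question is a network of $N$ McCulloch--Pitts neurons $\s_i=\pm1$ \cite{MP,Hop}, updated in parallel:
\begin{equation}\label{dyn}
\s_i^{t+1}=\sgn\Big(\sum_jJ_{ij}\s_j^t\Big).
\end{equation}
We take $J_{ii}=0$. The pairs $(J_{ij},J_{ji})$, $i<j$, are independent centred Gaussian vectors with unit variances and covariance $\eta\in(0,1)$. We denote by $n_L$ the mean number of cycles whose minimal period is $L$. Its exponential growth rate $\Sigma_L$ is called the complexity.

Tanaka and Edwards \cite{TE} computed $\Sigma_1$ for symmetric couplings. Gutfreund, Reger and Young \cite{GRY} treated asymmetric couplings and related the number of two-cycles to the square of the number of fixed points. Later work found a transition from cycles of length two to exponentially long cycles as $\eta$ decreases \cite{Nu,BP98}, and described the case $\eta=0$ by an annealed approximation \cite{BP97,TH}.

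The work closest to ours is that of Hwang et al.\ \cite{H1}. Adapting the formalism of \cite{GDM}, they wrote $\Sigma_L$ as a saddle point value, which we call $\Sigma_L^*$. They obtained $\Sigma_2=2\Sigma_1$, evaluated $\Sigma_3^*$ numerically, and expanded $\Sigma_L^*$ to fourth order in $\eta$. They conjectured the leading term for all $L$, which decays exponentially with $L$ at small $\eta$, and the inequality $\Sigma_L<\Sigma_2$ for all $L\ne2$ and $\eta>0$. Subsequent counts concern sparse graphs \cite{H2,BHZ}, designed couplings \cite{KKMN}, or fixed points of continuous dynamics \cite{FP}. In particular, it was observed in \cite{H2} that in a sparse network two strongly coupled neurons can impose period four on the whole system.

In this paper we show that a few neurons also set the period in the fully connected network. To remove cycles of shorter period, \cite{H1} discards the points at which two configurations have overlap one. For $N\to\infty$ this also removes true $L$-cycles whose configurations differ on $o(N)$ sites. We show that these have at least the complexity $\Sigma_1$ for odd $L$ and $2\Sigma_1$ for even $L$, so the conjectured inequality fails for $n_L$. The harder part is to prove that no other cycles are more numerous. We do this near both ends of the interval $0<\eta<1$, and there we determine $n_L$ up to polynomial factors.

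Section~\ref{methods} sets up the counting of nearly periodic trajectories. Section~\ref{results} states and derives the results, and Section~\ref{disc} discusses them. The three longer calculations are in the appendices.

\section{Methods}\label{methods}

Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function, and let $\chi=\sqrt{2/\pi}$. The complexity of fixed points is
\begin{equation}\label{S1}
\Sigma_1=\log[2\Phi(\eta s)]-\tfrac12\eta s^2,\qquad\text{where}\quad s=\varphi(\eta s)/\Phi(\eta s).
\end{equation}
The solution $s$ is unique. It decreases from $\chi$ at $\eta=0$ to $0.5060\ldots$ at $\eta=1$, and $d\Sigma_1/d\eta=s^2/2$.

For vectors in $\mathbb R^N$ we use $\ip uv=N^{-1}\sum_iu_iv_i$ and the associated norm. Overlaps are $Q_{tt'}=\ip{\s^t}{\s^{t'}}$, and $H_2$ is the binary entropy. Constants $C$ are absolute unless stated otherwise, whereas terms $O(\log N)$ may depend on $L$ and $\eta$. We use standard Gaussian and entropy inequalities \cite{BLM}. One of them is that a Gaussian matrix such as $J$ has operator norm at most $C\sqrt N$ with probability at least $1-4^{-N}$. There are at most $2^N$ periodic states, so events of probability $O(4^{-N})$ can be ignored.

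\subsection{Defects and their width}\label{motifs}

Fix $d\in\{1,2\}$. We consider trajectories in which most sites, the \emph{bulk}, have period $d$. The other $k$ sites are the \emph{defects}, and $\tau^t\in\{\pm1\}^k$ is their state. The \emph{width} of $\tau^0,\dots,\tau^{T-1}$ is
\begin{equation}\label{width}
w=\sum_{r=0}^{d-1}w^{(r)},\qquad w^{(r)}=\E\max_{t\equiv r\ (\mathrm{mod}\ d)}g\cdot\tau^t,
\end{equation}
where $g$ is standard Gaussian in $\mathbb R^k$. Two states at Hamming distance $\Delta$ give $w^{(r)}=\chi\sqrt\Delta$.

Now let $d=\gcd(L,2)$. A \emph{motif} is a sequence $(\tau^t)_{t\in\mathbb Z_L}$ in which the pairs $(t\bmod d,\tau^t)$ are distinct, and which satisfies
\begin{equation}\label{motif}
\tau_j^{t+1}(W\tau^t+\theta^{\,t\bmod d})_j>0\qquad\text{for all }j,t
\end{equation}
for some matrix $W$ with zero diagonal and some vectors $\theta^0,\dots,\theta^{d-1}$. The defects of an $L$-cycle form a motif, with $\theta$ the field exerted by the bulk. We define $w_L$ as the least width of a motif, over all $k$.

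The minimum is attained. Sites of period $d$ can be absorbed into $\theta$ without changing $w$, and after this $w\ge\chi\sqrt{k/L}$. A single $+$ travelling round a ring of $L$ sites gives $w_L\le2d\sqrt{2\log L}$. By Sudakov's inequality, $\sqrt{\log L}$ is the true order. The first values are
\begin{equation}\label{wvals}
w_1=w_2=0,\qquad w_3=\tfrac12\chi(1+\sqrt2+\sqrt3),\qquad w_4=2\chi .
\end{equation}
For $L=4$, each parity contains two distinct states, so $w_4\ge2\chi$. Equality is attained by $(+,+)$, $(+,+)$, $(-,+)$, $(+,-)$. This sequence solves \eqref{motif} with $W_{21}=-W_{12}=1$, $\theta^0=(2,0)$ and $\theta^1=(0,2)$.

For $L=3$, the width is $\chi/2$ times the sum of the square roots of the three Hamming distances. Two non-constant sites can only copy or negate each other, which gives a period dividing four. Hence $k\ge3$, and the distances are at least $(1,2,3)$ or $(2,2,2)$. The first choice is smaller. It is realized by $\tau_1=\tau_2=(+,-,-)$ and $\tau_3=(-,+,-)$: site 3 copies site 1, and each of sites 1, 2 becomes $+$ when both other sites are $-$.

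\subsection{Basic theoretical formalism}\label{formalism}

Take $d=2$, and let the $n=N-k$ bulk sites be in state $u$ at even times and $v$ at odd times. By the gauge symmetry $J_{ij}\to u_iJ_{ij}u_j$ we may set $u_i=1$. Split the bulk into the classes $I_\pm=\{i:v_i=\pm1\}$, of sizes $n_\pm=np_\pm$ with $p_\pm=(1\pm q)/2$. Let $X_i$ and $Y_i$ be the sums of $v_iJ_{ij}$ over $j$ in the class of $i$ and in the other class. Let $g_i\in\mathbb R^k$ collect the couplings $J_{ij}$ from the defects. Site $i$ obeys \eqref{dyn} for $0\le t<T$ if and only if
\begin{equation}\label{site}
X_i+Y_i>\max_{t\text{ even}}(-v_i\,g_i\cdot\tau^t),\qquad X_i-Y_i>\max_{t\text{ odd}}(-g_i\cdot\tau^t).
\end{equation}
The right-hand sides have means $w^{(0)},w^{(1)}$ and second moments at most $Tk$.

The families $X$, $Y$ and $g$ are independent. In a class with at least two sites,
\begin{equation}\label{X}
X_i=\sqrt{n_\pm-1-\eta}\;z_i+\sqrt\eta\,z_\pm ,
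\end{equation}
where all the $z$'s are independent standard Gaussians. Within a class the $Y_i$ are independent, with variance $n_\mp$. Between classes their covariance is the constant $-\eta$. The two classes are therefore coupled only through the standard Gaussians $\bar Y_\pm=\sum_{I_\pm}Y_i/\sqrt{n_+n_-}$, whose correlation is $-\eta$.

For $d=1$ there is one class, no $Y$, and the single condition $X_i>\max_t(-g_i\cdot\tau^t)$.

\subsection{Average number of nearly periodic trajectories}

The following bound is derived from \eqref{site} in Appendix~\ref{appA}.

\begin{lemma}\label{local}
There is $\eta_0>0$, and for each $T\ge d$ there are constants $C_T,\delta_T>0$ independent of $\eta$, with the following property. Fix $k\le\delta_TN$ sites and their states $\tau^0,\dots,\tau^T$. The mean number of orbit segments $\s^0\to\dots\to\s^T$ that take these values, and have period $d$ on all other sites, is at most
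\[
\exp\big[Nd\,\Sigma_1-sw\sqrt N+C_Tk+O(\log N)\big],
\]
uniformly in $k$ and $\tau$. Here $w$ is the width of $\tau^0,\dots,\tau^{T-1}$. For $d=2$ we assume either that $\eta\ge1-\eta_0$, or that $\eta\le\eta_0$ and only segments with $|q|\le1/2$ are counted.
\end{lemma}

Thus $k$ defects cost about $\sqrt{kN}$, while their entropy is only about $k\log(N/k)$. To use this, let $\Delta_t$ be the Hamming distance between $\s^t$ and $\s^{t+d}$ along an orbit, and let $y_t=\max(\Delta_t,\dots,\Delta_{t+d-1})$. We call the time $t$, or the state $\s^t$, \emph{calm} if
\[
1\le y_t\le\delta_*N\qquad\text{and}\qquad y_{t+1}\le2y_t .
\]
A calm state with $y_0=y$ starts a segment of length $T=2d$ with $k\le4y$ defects and width
\begin{equation}\label{wcalm}
w=\chi\sum_{r<d}\sqrt{\Delta_r}\ge\chi\sqrt y .
\end{equation}
There are at most $\exp[Cy\log(eN/y)]$ choices of defect sites and states, and $\chi s>0.4$. We can therefore fix an absolute constant $\delta_*\le1/100$ such that, under the assumptions of Lemma~\ref{local},
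\begin{equation}\label{calm}
\E\,\#\{\text{calm states with }y_0\ge y\}\le\exp\big[Nd\,\Sigma_1-\tfrac14\sqrt{yN}+O(\log N)\big].
\end{equation}

\begin{lemma}\label{crit}
Let $L\ge3$ and $d=\gcd(L,2)$. Under the assumptions of Lemma~\ref{local}, the mean number of $L$-cycles that have a calm time with $y_t\ge L^{-2}\max_{t'}y_{t'}$ is at most $\exp[Nd\,\Sigma_1-sw_L\sqrt N+O(\log N)]$. These include all $L$-cycles with $\max_ty_t\le\delta_*N$.
\end{lemma}

\begin{proof}
If $\max_ty_t\ge16w_L^2L^2$, apply \eqref{calm} and $s<1$. Otherwise the whole cycle has a bounded number of defects, so there are polynomially many choices for their sites and states. Each choice is a motif and has width at least $w_L$. Apply Lemma~\ref{local} with $T=L$. For the last claim, a time that maximizes $y_t$ is calm.
\end{proof}

\section{Results}\label{results}

Our main result is the following. We decrease $\eta_0$ finitely many times in the course of its proof.

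\begin{theorem}\label{main}
For every $L\ge1$ and every $\eta\in(0,1)$, $\log n_L$ is at least the right-hand side of
\begin{equation}\label{mainEq}
\boxed{\ \log n_L=\gcd(L,2)\,\Sigma_1N-s\,w_L\sqrt N+O(\log N)\ }
\end{equation}
There is an absolute constant $\eta_0>0$ such that equality holds in each of these cases:
\begin{itemize}
\item[(a)] $\eta\le\eta_0$ and $L$ is arbitrary;
\item[(b)] $\eta\ge1-\eta_0$ and $L$ is even;
\item[(c)] $L$ is odd and $\eta\ge\eta_1(L)$, for some $\eta_1(L)<1$.
\end{itemize}
\end{theorem}

\subsection{Limit cycles of arbitrary $L$ for all $\eta$: the lower bound}

Let $L$ be even, and place a motif of width $w_L$ on $k$ fixed sites. At least $4^n/(n+1)$ bulk pairs $(u,v)$ have $|n_+-n_-|\le1$. Each gives a sequence of minimal period $L$. We bound from below the probability that this sequence is an orbit.

First use the modified law $\PP'$ in which $\bar Y_+$ and $\bar Y_-$ are independent. Require $0\le z_\pm-s\sqrt{\eta n}\le n^{-1/2}$, which has probability $e^{-n\eta s^2+O(\log N)}$. Given $z_\pm$, the bulk sites are independent. The variables $(X_i\pm Y_i)/\sqrt n$ have mean $\eta s$ and identity covariance, up to $O(1/n)$. By Taylor expansion in the right-hand sides, \eqref{site} has probability
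\[
\Phi(\eta s)^2\big[1-sw_L/\sqrt n+O(1/n)\big].
\]
All bulk sites therefore succeed with probability $\Phi(\eta s)^{2n}e^{-sw_L\sqrt n+O(1)}$.

Condition also on this success. The sites remain independent. Given $Y_i$ and $g_i$, the event \eqref{site} differs from the symmetric event $X_i>|Y_i|$ with probability $O(|g_i|/\sqrt n)$. Hence $Y_i/\sqrt n$ and $g_i$ have conditional means $O(n^{-1/2})$ and bounded variances. By Chebyshev's inequality, with probability at least $1/2$,
\[
\bar Y_\pm=O(1),\qquad\sum_{i\in I_\pm}g_i=O(\sqrt n).
\]
On this event the density of the true law with respect to $\PP'$ is bounded below, so we may return to the true law.

It remains to satisfy the defects. Given the bulk rows of $J$, the $2k$ sums $\sum_{i\in I_\pm}J_{ji}$, with $j$ a defect, are independent Gaussians. Their means are $\eta\sum_{I_\pm}J_{ij}=O(\sqrt n)$ and their variances are $(1-\eta^2)n_\pm$. Their sums and differences are the fields $\theta^0,\theta^1$. The couplings $W$ among the defects are independent of all this and have a positive density. Since \eqref{motif} defines a nonempty open set of $(W,\theta)$, it holds with probability at least a constant times $N^{-k}$.

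Multiplying these factors and using \eqref{S1} gives the lower bound. For odd $L$ there are $2^n$ bulk states and a single variable $z_+$, which costs $e^{-n\eta s^2/2}$. Each site succeeds with probability $\Phi(\eta s)[1-sw_L/\sqrt n+O(1/n)]$, and the defects are treated in the same way.

\subsection{Complexity for arbitrary $L$ close to $\eta=0$}

We must now exclude all cycles that are far from having period two. Appendix~\ref{appB} does this without any ansatz on the overlaps.

\begin{lemma}\label{global}
There are absolute constants $\eta_0,C$ with the following property. For $\eta\le\eta_0$ and every $L$, apart from a family of mean size at most $e^{N\eta/4+O(\log N)}$, each $L$-periodic orbit satisfies one of:
\begin{itemize}
\item[(i)] $Q_{t,t+1}\ge1-C\eta^{6/5}$ for all $t$;
\item[(ii)] $L$ is even and $Q_{t,t+1}\le-1+C\eta^{6/5}$ for all $t$;
\item[(iii)] $L$ is even, and $Q_{t,t+2}\ge1-C\eta^{6/5}$ and $|Q_{t,t+1}|\le1/4$ for all $t$.
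\end{itemize}
\end{lemma}

Choose $\eta_0$ so small that $C\eta^{6/5}\le\delta_*$ and $\Sigma_1=\eta/\pi+O(\eta^2)>\eta/4$. The exceptional family is then negligible. For odd $L$ only (i) occurs, and Lemma~\ref{crit} applies.

For even $L$, an orbit of type (i) is a fixed point or has a calm state with $d=1$. By Lemma~\ref{local} and \eqref{calm}, these orbits contribute at most $e^{N\Sigma_1+O(\log N)}$. The symmetry $J\to-J$, $\s^t\to(-1)^t\s^t$ gives the same bound for type (ii). In type (iii) the bulk overlap obeys $|q|\le1/2$, and Lemma~\ref{crit} applies. For $L\le2$, here and below, we use Lemma~\ref{local} with $k=0$ in place of Lemma~\ref{crit}. This proves case (a).

\subsection{Complexity for arbitrary $L$ close to $\eta=1$}\label{near1}

In this subsection $\Delta_t$ and $y_t$ refer to $d=2$, whatever the parity of $L$. Put $h^t=J\s^t/\sqrt N$ and $A=(J-J^{\mathsf T})/\sqrt N$. Outside an event of probability $4^{-N}$, we have $\|A\|\le C\sqrt{1-\eta}$.

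We use $E_t=\ip{\s^{t+1}}{h^t}$, the Lyapunov function of the symmetric model \cite{BP98}. Its increment is
\[
E_{t+1}-E_t=G_t+\ip{\s^t}{A\s^{t+1}},\qquad G_t=\frac2N\sum_{i:\ \s_i^{t+2}\ne\s_i^t}|h_i^{t+1}| .
\]
Summing round a cycle and using the antisymmetry of $A$, we get
\begin{equation}\label{energy}
\sum_tG_t=-\frac12\sum_t\ip{\s^{t+1}}{A(\s^{t+2}-\s^t)}\le\|A\|\sum_t\sqrt{\Delta_t/N}.
\end{equation}

For a fixed state and $N\ge4$, the covariance matrix of the fields is at least $1/2$ times the identity. Any $j$ given fields thus lie in $[-\kappa,\kappa]$ with probability at most $(2\kappa)^j$. Take a union bound over states and over sets of $\lceil\delta N/2\rceil$ sites. For every $\delta>0$ this gives $\kappa(\delta)>0$, independent of $\eta$, such that with probability at least $1-4^{-N}$, on all orbits,
\begin{equation}\label{gap}
\Delta_t>\delta N\quad\Longrightarrow\quad G_t\ge\delta\,\kappa(\delta).
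\end{equation}

Consider a cycle of any length $L\ge3$, possibly growing with $N$. On it $\Delta_t\ge1$ for all $t$. Call $t$ \emph{large} if $y_t>\delta_*N$, and \emph{rising} if it is neither large nor calm. Let $b$ be the number of large times. Along a maximal run of rising times, $y_t$ more than doubles at each step. The run therefore has length at most $\log_2N$, and it is followed by a large or calm time $t'$. The sum of $\sqrt{y_t}$ over the run is at most $3\sqrt{y_{t'}}$. At least $b/2$ times have $\Delta_t>\delta_*N$, so \eqref{energy} and \eqref{gap} give
\[
\tfrac12b\,\delta_*\kappa(\delta_*)\le4\|A\|\Big(b+\sum_{t\text{ calm}}\sqrt{y_t/N}\Big).
\]
Choose $\eta_0$ so that $\|A\|\le\delta_*\kappa(\delta_*)/16$ for $\eta\ge1-\eta_0$. Then
\begin{equation}\label{b}
b\le\sum_{t\text{ calm}}\sqrt{y_t/N}.
\end{equation}
If $b\ge1$, some calm time has $y_t\ge N/L^2$. If $b=0$, then $\max_ty_t\le\delta_*N$. For even $L$, Lemma~\ref{crit} covers both situations, which proves case (b).

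For odd $L$, put $\delta=\delta_*/L$ and take $\eta$ so close to one that $L\|A\|<\delta\kappa(\delta)$. By \eqref{energy} and \eqref{gap}, all $\Delta_t\le\delta N$. Since $\s^{t+1}=\s^{t+L+1}$ and $L+1$ is even, consecutive states differ on at most $\delta_*N$ sites. Lemma~\ref{crit} with $d=1$ proves case (c). This completes the proof of Theorem~\ref{main}.

\subsection{Average cycle length}

The estimate of the transition to chaos in \cite{H1} is based on the ratio $\bar L=\sum_LLn_L/\sum_Ln_L$. It predicts that $\bar L-2$ is exponentially small in $N$ for large $\eta$. We prove that $\bar L$ does tend to two, but more slowly.

\begin{theorem}\label{length}
For $1-\eta_0\le\eta<1$, with the sums running over all lengths up to $2^N$,
\[
\log\sum_{L\ge3}Ln_L=2\Sigma_1N-2\chi s\sqrt N+O(\log N),\qquad
\boxed{\ \bar L-2=e^{-2\chi s\sqrt N+O(\log N)}\ }
\]
\end{theorem}

\begin{proof}
The term $L=4$ gives the lower bound on the sum, by Theorem~\ref{main} and \eqref{wvals}. By \eqref{b}, a cycle of length $L\ge3$ has at least as many calm times as large ones. As rising runs have length at most $\log_2N$, at least $L/(2+2\log_2N)$ of its states are calm. It thus suffices to count calm states with $\Delta_0,\Delta_1\ge1$. Those with $y_0\ge64$ are bounded by \eqref{calm}. For the others there are polynomially many choices of defects, and $w\ge2\chi$ by \eqref{wcalm}, so Lemma~\ref{local} applies. The formula for $\bar L$ follows from $n_1=e^{N\Sigma_1+O(\log N)}$ and $n_2=e^{2N\Sigma_1+O(\log N)}$.
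\end{proof}

\subsection{The interior saddle point for arbitrary $L$}

We finally return to the quantity computed in \cite{H1}. After integrating out the Fourier variables, the action of that paper for periodic boundary conditions is
\begin{gather}
-\sum_{t>t'}R_{tt'}Q_{tt'}-\frac\eta2\tr S^2+F(Q,R,K),\qquad K_{t+1,t'}=\eta S_{tt'},\label{action}\\
F=\log\sum_{\s\in\{\pm1\}^L}e^{\sum_{t>t'}R_{tt'}\s^t\s^{t'}}\,\PP\Big(\s^t\Big[\xi^{t-1}+\sum_{t'}K_{tt'}\s^{t'}\Big]>0\ \text{ for all }t\in\mathbb Z_L\Big).\nonumber
\end{gather}
Here $\xi$ is a centred Gaussian vector with unit variances and covariances $Q_{tt'}$. The two laws below were inferred in \cite{H1} from the first four orders in $\eta$. We prove them in Appendix~\ref{appC}.

\begin{theorem}\label{catalan}
For each $L$, the stationary point of \eqref{action} with $Q=R=0$ at $\eta=0$ has a unique analytic continuation to small $\eta$. Its value satisfies
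\[
\boxed{\ \Sigma^*_{2j}=\frac1{j+1}\binom{2j}j\Big(\frac{2\eta}\pi\Big)^j+O(\eta^{j+1}),\qquad\Sigma^*_{2L}=2\Sigma^*_L\ \text{ for odd }L\ }
\]
\end{theorem}

For $L\ge3$ and small $\eta$, this saddle point is therefore subdominant. For example, $\Sigma_3^*\simeq20\eta^3/\pi^3$, whereas $\Sigma_3\simeq\eta/\pi$.

\section{Discussion and conclusions}\label{disc}

We have counted the limit cycles of each length in the partially symmetric Gaussian network. The results are as follows.
\begin{itemize}
\item For all $0<\eta<1$, the complexity is at least $\Sigma_1$ for odd lengths and $2\Sigma_1$ for even lengths. It does not decay with $L$.
\item Near $\eta=0$ and $\eta=1$ these values are exact. Two-cycles outnumber cycles of any other fixed even length, but only by a factor $e^{sw_L\sqrt N+O(\log N)}$.
\item Near $\eta=1$, two-cycles outnumber all other periodic states together.
\end{itemize}

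The $\sqrt N$ term has a simple origin. Flipping one neuron changes each normalized field by about $N^{-1/2}$, and the roughly $\sqrt N$ fields that would lie this close to zero must be absent. The term is large at the sizes accessible to enumeration. For $L=3$ it exceeds the extensive term for every $\eta$ when $N\le17$, and the Gaussian data of \cite{H1} stop at $N=20$. Those data could not be expected to show the rate $\Sigma_1$.

We have not computed $\eta_0$. For intermediate $\eta$ we have proved only the lower bound in \eqref{mainEq}, and equality there remains open. All our statements concern mean numbers for Gaussian couplings. Typical numbers, basins of attraction and the location of the transition to chaos require other arguments.

\appendix

\section{Proof of Lemma~\ref{local}}\label{appA}

In this appendix $C$ may depend on $T$. We drop the conditions on the defects and keep only \eqref{site}.

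\subsection{Reduction to one site}

Let $d=2$ and $\bar w=w/(2\sqrt n)$, so that $\bar w^2\le Tk/n$. Let $P_q(a,a')$ be the joint distribution function of two standard Gaussians with correlation $q$, and let $P_q(a)=P_q(a,a)$. This function is symmetric and log-concave, so $P_q(a,a')\le P_q(\frac{a+a'}2)$.

The density of $(\bar Y_+,\bar Y_-)$ is at most $2/\sqrt{1-\eta^2}$ times that of two independent Gaussians of variance two. Under the latter law, the $Y_i$ are independent up to a common shift in each class. (If a class is empty, then $Y=0$ and this step is not needed.) Conditioning on the shifts and on $z_\pm$ makes the sites independent. In $I_+$, the variables $(X_i\pm Y_i)/\sqrt n$ have means $a\pm\zeta$, where $a=z_+\sqrt{\eta/n}$ and $\zeta$ is the rescaled shift. Adding an independent Gaussian of variance $1+\eta$ to $X_i$ would make their covariance exactly that of $P_q$. The probability of \eqref{site} is therefore at most
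\[
P_q\Big(a+\zeta-\frac{w^{(0)}}{\sqrt n},\ a-\zeta-\frac{w^{(1)}}{\sqrt n}\Big)+\beta\le P_q(a-\bar w)+\beta .
\]
For $|q|\le1/2$, a second-order Taylor expansion gives $\beta=C(k+1)/n$. For all $q$, the Lipschitz bound on $P_q$ gives $\beta=C\sqrt{(k+1)/n}$. In $I_-$ the same holds with $-q$. A class with a single site can be dropped at a polynomial cost.

There are at most $e^{n[\log2+H_2(p_+)]}$ pairs $(u,v)$ with overlap $q$. We bound the integrals over $z_\pm$ by their maxima, which costs a polynomial factor because $|z_\pm|>N$ is negligible. Apart from $\beta$, the exponent per bulk site is at most
\begin{equation}\label{expo}
\log2+H_2(p_+)+\sum_\pm\sup_{a\ge0}\Big[p_\pm\log P_{\pm q}(a-\bar w)-\frac{a^2}{2\eta}\Big].
\end{equation}
Negative $a$ can be omitted by monotonicity. For $|q|\le1/2$, the probabilities in \eqref{expo} are bounded below, so $\beta$ adds at most $C(k+1)/n$. For $|q|>1/2$, we replace $\bar w$ by zero and use $P_{\pm q}(0)\ge p_\pm/4$. Then $\beta$ adds at most $8\beta$.

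Put $a_0=\eta s$ and $\gamma_q=\sqrt{(1-q)/(1+q)}$, and define
\[
\psi(q)=\frac{P_q(a_0)}{\Phi(a_0)^2}-1,\qquad\nu(q)=(1+q)\frac{\Phi(\gamma_qa_0)}{\Phi(a_0)},\qquad\lambda(q)=\frac{\nu(q)}{1+\psi(q)},
\]
with $\nu(-1)=0$. Since $P_q'(a)=2\varphi(a)\Phi(\gamma_qa)$, the concave function $p_\pm\log P_{\pm q}$ has slope $s\lambda(\pm q)$ at $a_0$. Replacing it by its tangent, we find that \eqref{expo} is at most
\begin{gather*}
2\Sigma_1+\mathcal R(q)-s\bar w\,[\lambda(q)+\lambda(-q)],\\
\mathcal R(q)=H_2(p_+)-\log2+\sum_\pm\Big\{p_\pm\log[1+\psi(\pm q)]+\frac{a_0s}2[\lambda(\pm q)-1]^2\Big\}.
\end{gather*}
We show below that, in the two regimes of the lemma,
\begin{equation}\label{R}
\mathcal R(q)\le-q^2/100 .
\end{equation}
For $|q|\le1/2$ we have $|\lambda(q)-1|\le C|q|$, so the exponent is at most $2\Sigma_1-2s\bar w+C(k+1)/n$. For $|q|>1/2$ it is at most $2\Sigma_1-1/400+8\beta$, which is smaller if $\delta_T$ is small. Summing over $q$ and using $w(\sqrt N-\sqrt n)\le Ck$ proves the lemma for $d=2$.

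For $d=1$, the one-site probability is at most $\Phi(a-w/\sqrt n)+C(k+1)/n$. The tangent to $\log\Phi$ at $a_0$ has slope $s$, and gives the exponent $\Sigma_1-sw/\sqrt n+C(k+1)/n$ directly.

\subsection{The maximum is at zero overlap}

On $0\le\eta\le1$, $|q|\le1/2$, the function $\mathcal R$ is smooth, even in $q$, and zero at $q=0$. Hence $\mathcal R/q^2$ is continuous there. At $\eta=0$ we have $\psi(q)=\frac2\pi\arcsin q$, and $-\mathcal R$ is the relative entropy between two signs with means $q$ and $\psi(q)$. Since $|\psi(q)|\le2|q|/3$, Pinsker's inequality gives $\mathcal R\le-q^2/18$. This proves \eqref{R} for small $\eta$ and $|q|\le1/2$.

For $\eta$ near one we treat all $q$. Mehler's formula gives $\psi(q)=\sum_{j\ge1}c_jq^j$, with $c_j\ge0$, $c_1=s^2$, $c_2=s^2a_0^2/2$ and $\sum_jc_j=1/\Phi(a_0)-1$. At $\eta=1$ we have $a_0=s=0.5060\ldots$ and $\sum_jc_j=0.4417\ldots$. Near $\eta=1$, therefore,
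\[
c_1+c_2<0.29,\qquad\sum_{j\ge3}c_j<0.155,\qquad a_0s<0.257,\qquad1-a_0s-s^2<0.49 .
\]
Using $\log(1+\psi)\le\psi$, we obtain
\[
\sum_\pm p_\pm\log[1+\psi(\pm q)]\le\sum_jc_jq^{2\lceil j/2\rceil}\le0.29q^2+0.155q^4 .
\]

Next we bound $\lambda$. Concavity of $\Phi$ on $[0,\infty)$ gives $\Phi(\gamma_qa_0)/\Phi(a_0)\le1+a_0s(\gamma_q-1)$. Hence $\nu(q)\le1+(1-a_0s)q$ for all $q$. Now let $q\ge0$. Concavity and $\Phi(0)=1/2$ also give $\Phi(\gamma_qa_0)/\Phi(a_0)\ge(1+\gamma_q)/2$, so $\nu(q)\ge1$. With $s^2q\le\psi(q)\le0.45q$, this yields $|\lambda(q)-1|\le0.49q$. For the opposite sign, $1-q\le\nu(-q)\le1-0.74q$ and $-0.45q\le\psi(-q)\le0$, so $1-q\le\lambda(-q)\le1$. The squares in $\mathcal R$ thus contribute at most $0.16q^2$.

Finally, $\log2-H_2(p_+)\ge q^2/2+q^4/12+q^6/30$. Altogether,
\[
\mathcal R(q)/q^2\le-0.05+\big(0.155-\tfrac1{12}\big)q^2-\tfrac1{30}q^4 .
\]
The right-hand side increases on $[0,1]$ and is below $-0.011$ at $q=1$. This proves \eqref{R}.

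\section{Proof of Lemma~\ref{global}}\label{appB}

Here $\eta\le1/2$, and $C$ is absolute. The symbol $o(1)$ refers to $N\to\infty$ at fixed $L$ and $\eta$, uniformly in the trajectory. We regard vectors in $\mathbb R^N$ as functions of a uniformly random site. The splitting of a field into Gaussian noise and a retarded reaction is that of dynamical mean-field theory \cite{GDM}, and the use of Gram--Schmidt coordinates follows \cite{Bo}. We apply them to the law conditioned on the existence of a cycle.

\subsection{An entropy inequality}

Fix an $L$-periodic sequence $\us$. Apply Gram--Schmidt to $\s^0,\dots,\s^{L-1}$ to get orthonormal vectors $e_k$. The index $k$ is omitted if $\s^k$ lies in the span of its predecessors. Call site $i$ \emph{regular} if $\sum_ke_k(i)^2\le N/8$. At most $8L$ sites are irregular.

Let $\tilde J$ be $J$ with independent Gaussian diagonal entries of variance $1+\eta$, and let $g_k=\tilde Je_k/\sqrt N$. Then
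\begin{equation}\label{cov}
\E\,g_k(i)g_{k'}(i')=\delta_{kk'}\delta_{ii'}+\eta\,e_k(i')e_{k'}(i)/N ,
\end{equation}
a matrix whose eigenvalues are at least $1/2$. On the regular sites, removing the diagonal of $\tilde J$ subtracts a positive semidefinite matrix of norm at most $1/4$ and trace at most $2L$. The determinant decreases by a factor at most $4^{4L}$, so the density increases pointwise by a factor at most $4^{2L}$. The probability that $\us$ is an orbit of $J$ is thus at most $4^{2L}\PP(\mathcal C)$. Here $\mathcal C$ is the event that \eqref{dyn} holds for $\tilde J$ at all regular sites.

For a given $\tilde J$, at most $2^NN^{O(1)}$ sequences satisfy $\mathcal C$, because $\s^0$ and the histories of the irregular sites determine the rest. We may therefore add the condition $\|\tilde J\|\le C\sqrt N$. Let $H(\us)$ be the entropy of the history of a random site, and put
\[
\Sigma(\us)=H(\us)+N^{-1}\log\PP\big(\mathcal C,\ \|\tilde J\|\le C\sqrt N\big).
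\]
There are polynomially many empirical distributions of histories, and each is shared by at most $e^{NH(\us)}$ sequences. The sequences with $\Sigma(\us)<\eta/4$ thus form the exceptional family of the lemma. From now on we assume $\Sigma(\us)\ge\eta/4$. This assumption does not depend on the origin of time.

Let $B_{jk}=\ip{e_j}{g_k}$. By \eqref{cov}, the density of the array $g$ with respect to the standard Gaussian is a constant times $e^{N\Psi(B)}$, where
\[
\Psi=\sum_{j<k}\Big[\frac{B_{jk}^2}2-\frac{(B_{jk}-\eta B_{kj})^2}{2(1-\eta^2)}\Big]+\sum_k\frac{\eta B_{kk}^2}{2(1+\eta)}\le\sum_{j\le k}\Big[\eta B_{kj}B_{jk}-\frac{\eta^2B_{kj}^2}2\Big].
\]
Cover $\{\|B\|\le C\}$ by polynomially many cells of diameter $1/N$. Choose the cell for which $\mathcal E=\mathcal C\cap\{B\in\text{cell}\}$ is most probable, and a point $B^*$ in it. Define
\[
m_k=\eta\sum_{j\le k}B^*_{kj}e_j,\qquad\xi_k=g_k-m_k .
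\]
On the cell, $\Psi\le\sum_k[\ip{m_k}{g_k}-\|m_k\|^2/2]+O(1/N)$. Hence $\PP(\mathcal E)\le O(1)\,\PP_0(\mathcal E)$, where under $\PP_0$ the $\xi_k(i)$ are independent standard Gaussians.

Draw the array from $\PP_0(\cdot\mid\mathcal E)$, and independently draw a uniform site. Let $\mu$ be the joint law of this site and its vector $\xi=(\xi_k)$. Expectations, entropies and mutual informations $I$ below refer to $\mu$. Let $D$ be the relative entropy of $\xi$ with respect to the standard Gaussian law $\gamma$. Relative entropy with respect to a product measure is superadditive, so
\[
-N^{-1}\log\PP_0(\mathcal E)\ge D+I(\xi;\text{site})\ge D+I(\xi;\us).
\]

Write $x=\s^0$, $\xi^t=\sum_k\ip{\s^t}{e_k}\xi_k$ and $m^t=\sum_k\ip{\s^t}{e_k}m_k$. Under $\gamma$, the $\xi^t$ have covariance $Q$. At regular sites,
\begin{equation}\label{causal}
\s^{t+1}=\sgn(\xi^t+m^t),\qquad m^t\in\operatorname{span}(\s^0,\dots,\s^t),\qquad0\le t<L .
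\end{equation}
At those sites, $\s^{t+1}$ is therefore a fixed function of $(x,\xi^0,\dots,\xi^t)$. By Fano's inequality, $H(\us\mid x,\xi)=o(1)$. With $D'=D+I(x;\xi)$, we obtain
\begin{equation}\label{ent}
\eta/4\le\Sigma(\us)\le H(x\mid\xi)-D+o(1)\le\log2-D'+o(1).
\end{equation}

\subsection{The noise is nearly Gaussian, uniformly in $L$}

We first bound the reaction $m^t$. Let $\Gamma_{jk}=\E[e_j\xi_k]$ for $j<k$, and $\Gamma_{jk}=0$ otherwise. Consider the law of $\xi_k$ given the earlier $\xi_j$ and $\s^j$. Its relative entropy with respect to a standard Gaussian is at least half its squared mean. By Bessel's inequality, the average of this relative entropy is at least $\frac12\sum_j\Gamma_{jk}^2$. By \eqref{causal} and the chain rule, the sum of these averages is at most $D'+o(1)$. Hence \eqref{ent} gives $\sum\Gamma_{jk}^2\le2$.

For $j<k$ we have $\Gamma_{jk}=B^*_{jk}-\eta B^*_{kj}+o(1)$. The strictly lower triangular part $\Lambda$ of $B^*$ thus satisfies
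\[
\Lambda+\eta\Lambda^{\mathsf T}=B^*-\operatorname{diag}B^*-\Gamma+o(1).
\]
Since $\eta\le1/2$, this gives $\|\Lambda\|\le C$. Consequently $\|m^t\|\le C\eta$ for all $t$.

The variational inequality $\E\,U\le D+\log\E_\gamma e^U$ gives, for every event $\mathcal A$ determined by $\xi$ and every unit vector $c$,
\begin{equation}\label{DV}
\mu(\mathcal A)\le D+2\gamma(\mathcal A),\qquad\gamma(\mathcal A)\le2[\mu(\mathcal A)+D],\qquad\E(c\cdot\xi)^2\le C .
\end{equation}
Put $\beta=\eta^{2/3}$. The event that the site is irregular or $|m^t|\ge\beta$ has probability at most $C\beta$. The event $|\xi^t|\le\beta$ is determined by $\xi$ and has probability at most $D+2\beta$. Outside both, $\s^{t+1}=\sgn\xi^t$. Taking $t=L-1$ and using $\s^L=x$, we find from \eqref{ent}
\[
D\le H(x\mid\xi)\le H_2(C\beta)+(D+C\beta)\log2 .
\]
As $\log2<1$, it follows that $D\le C\beta\log(1/\beta)$. For small $\eta$, with $\vartheta=\eta^{3/5}$,
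\begin{equation}\label{close}
D\le\vartheta,\qquad\mu(\s^{t+1}\ne\sgn\xi^t)\le\vartheta\quad\text{for all }t .
\end{equation}
By Pinsker's inequality we may replace the law of $\xi$ by $\gamma$, and any two spins by the corresponding signs, at a cost $C\sqrt\vartheta$ in total variation.

\subsection{The approximate period}

Let $f(r)=\frac2\pi\arcsin r$. This is the correlation between the signs of two Gaussians with correlation $r$, and it is the overlap map of the model at $\eta=0$ \cite{BP97}. Fix a small absolute constant $\alpha$, to be chosen in the last step; the constants $C$ do not depend on it. Take $\eta_0$ so small that $r-f(r)>C\sqrt\vartheta$ on $[\alpha,1-\alpha]$. We then have a dichotomy:
\begin{quote}
A periodic sequence in $[0,1]$ with $r_{t+1}\le f(r_t)+C\sqrt\vartheta$ lies entirely in $[0,\alpha]$ or entirely in $[1-\alpha,1]$.
\end{quote}
Indeed, the sequence decreases strictly on $[\alpha,1-\alpha]$ and cannot leave $[0,\alpha]$.

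By \eqref{close}, $|Q_{t+1,t'+1}-f(Q_{tt'})|\le C\sqrt\vartheta$. The dichotomy thus applies to $|Q_{t,t+k}|$ for each $k$. Let $\ell\le L$ be the least $k\ge1$ for which these values are at least $1-\alpha$. By the same recursion, the sign $P$ of $Q_{t,t+\ell}$ does not depend on $t$.

Put $\delta_t=\mu(\s^{t+\ell}\ne P\s^t)\le\alpha/2$. By \eqref{DV} and \eqref{close},
\[
\tfrac2\pi\sqrt{\delta_t}\le\tfrac1\pi\arccos(1-2\delta_t)=\gamma(\sgn\xi^{t+\ell}\ne P\sgn\xi^t)\le2(\delta_{t+1}+3\vartheta).
\]
Choosing $t$ to maximize $\delta_t$, we obtain for small $\alpha$
\begin{equation}\label{delta}
\max_t\delta_t\le C\vartheta^2=C\eta^{6/5}.
\end{equation}

Since $\ell$ may be large, small pairwise overlaps are not enough for the next step. Let $r_t(k)$ be the squared norm of the projection of $\s^t$ on the span of the previous $k$ states. We claim that
\begin{equation}\label{innov}
r_t(k)\le\alpha\qquad\text{for all $t$ and all }k<\ell .
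\end{equation}

First we show that the dichotomy applies to $r_t(k)$. Clip the best linear predictor of $\s^k$ from $\s^0,\dots,\s^{k-1}$ to $[-1,1]$. Its mean square error is at most $1-r_k(k)$. At regular sites it is a function of $(x,\xi^0,\dots,\xi^{k-2})$. Replace $x$ by $\sgn\xi^{-1}$, $\s^k$ by $\sgn\xi^{k-1}$, and $\mu$ by $\gamma$. Under $\gamma$, the least error in predicting $\sgn\xi^{k-1}$ from $\xi^{-1},\dots,\xi^{k-2}$ is $1-f(r_{k-1}(k))$. This is because two conditionally independent copies of $\xi^{k-1}$ have correlation $r_{k-1}(k)$. Hence $r_k(k)\le f(r_{k-1}(k))+C\sqrt\vartheta$. This inequality involves only $\us$, so it holds for every origin of time.

Now we prove \eqref{innov} by induction from $k=0$. Assume it for $k$, with $k+1<\ell$. Let $r_t'$ be the squared norm of the projection of $\s^t$ on the span of the next $k$ states. Factor the Gram determinant of $\s^t,\dots,\s^{t+k}$ by removing either the first or the last state, and multiply over $t$. The determinants are nonzero by the induction hypothesis, so $\prod_t(1-r_t')=\prod_t(1-r_t(k))$. Some $t$ thus has $r_t'\le\alpha$. For this $t$,
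\[
r_{t+k+1}(k+1)\le\alpha+\frac{(|Q_{t,t+k+1}|+\alpha)^2}{1-\alpha}\le\alpha+\frac{4\alpha^2}{1-\alpha}<1-\alpha .
\]
The dichotomy gives \eqref{innov} for $k+1$.

\subsection{The cost of closing the cycle}

Suppose $\ell\ge2$ and put $k=\ell-1$. By \eqref{innov}, $\xi^k=\rho\,\xi_k+\hat\xi$ with $\rho\ge\sqrt{1-\alpha}$. Here $\hat\xi$ is a combination of the earlier $\xi_j$ whose coefficients have norm at most $\sqrt\alpha$. Define
\[
U=Px\,\hat\xi/\rho,\qquad V=Px\,m^k/\rho .
\]
Then $\E U^2\le C\alpha$ by \eqref{DV}, and $\E V^2\le C\eta^2$. Let $\omega$ be the indicator that the site is regular and $\s^\ell=Px$. By \eqref{delta}, $\delta=\mu(\omega=0)\le C\eta^{6/5}$. When $\omega=1$, the variable $V$ is a function of $x$ and the earlier $\xi_j$, and $Px\,\xi_k>-U-V$.

Compare the law of $(\omega,x,\xi)$ with the product of the laws of $\omega$, of $x$, and $\gamma$. The relative entropy is at most $D'+H_2(\delta)$. Under the product law, the function
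\[
(1-\omega)+\omega\,\mathbf 1\{Px\,\xi_k>-U-V\}\frac{\Phi(U)}{\Phi(U+V)}
\]
has mean $(1+\delta)/2$, as one sees by integrating first over $\xi_k$. The variational inequality and \eqref{ent} give
\[
\Sigma(\us)\le\E\Big[\omega\log\frac{\Phi(U+V)}{\Phi(U)}\Big]+H_2(\delta)+\delta+o(1).
\]
The function $\log\Phi$ is concave, and its derivative is $1$-Lipschitz and equals $\chi$ at zero. The expectation is therefore at most $\chi\E V+C\eta(\sqrt\alpha+\sqrt\delta)$.

From the definition of $m^k$ and $e_0=x$,
\[
\E V=\frac{P\eta}\rho\,\E[\s^k(\xi^0+m^0)]+o(1).
\]
By \eqref{close} and the Cauchy--Schwarz inequality, the last expectation is within $C\vartheta^{1/4}$ of $\E_\gamma[\xi^0\sgn\xi^{k-1}]=\chi Q_{0,\ell-2}$. Also $[H_2(\delta)+\delta]/\eta\to0$ as $\eta\to0$. For $\eta_0$ small in terms of $\alpha$, we conclude that
\[
\Sigma(\us)\le\eta\big(\chi^2PQ_{0,\ell-2}/\rho+C\sqrt\alpha\big).
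\]
If $\ell\ge3$, then $|Q_{0,\ell-2}|\le\alpha$. If $\ell=2$ and $P=-1$, the first term is negative. For small $\alpha$, both cases contradict $\Sigma(\us)\ge\eta/4$.

There remain $(\ell,P)=(1,+)$, $(1,-)$ and $(2,+)$. By \eqref{delta}, these give the inequalities in (i), (ii) and (iii). In all three cases $|Q_{0,t+2}-Q_{0,t}|\le C\eta^{6/5}$. No overlap lies in $(\alpha,1-\alpha)$, so $Q_{0,2j}\ge1-\alpha$ for every $j$. If $L$ is odd, the choice $2j=L+1$ forces case (i). This proves Lemma~\ref{global}.

\section{Perturbative expansion around $\eta=0$}\label{appC}

The stationarity equations of \eqref{action}, after dividing the last one by $\eta$, are
\begin{equation}\label{sp}
Q=\partial_RF,\qquad R=\partial_QF,\qquad S_{t't}=\partial F/\partial K_{t+1,t'} .
\end{equation}
Draw an arc $t'\to t$ for each variable $K_{tt'}$. If the arcs of the nonzero variables contain no directed cycle, the spins are determined one after another by $\xi$, so $F(Q,0,K)=0$. Every monomial in the Taylor series of $F(Q,0,K)$ therefore contains a directed cycle. If $Q=0$ and the arcs form one simple cycle of $j$ arcs, then $e^F=1+\prod[2\Phi(K_{tt'})-1]$. The coefficient of that cycle is thus $\chi^j$.

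At the origin, $\partial_Q^2F=0$, $\partial_R^2F$ is the identity, and $\partial_R\partial_QF=\chi^2\Pi$. Here $\Pi$ is the permutation that shifts both times by one. Since $\chi^2<1$, the Jacobian of \eqref{sp} at $\eta=0$ is block triangular and invertible. The implicit function theorem gives a unique analytic branch. By uniqueness it is invariant under time translations. Along it, \eqref{sp} gives
\begin{equation}\label{deriv}
d\Sigma_L^*/d\eta=\tfrac12\tr S^2 .
\end{equation}

\subsection{Even lengths}

Put $\eta=\varepsilon^2$, and rescale
\[
Q=\varepsilon Q',\qquad R=\varepsilon^LR',\qquad S_{t+j,t}=\varepsilon^{j-1}b_j\quad(1\le j\le L).
\]
An arc that advances time by $j+1$ then has weight $\varepsilon^{j+1}b_j$. A directed cycle advances time by a positive multiple of $L$, so its weight is $O(\varepsilon^L)$.

In the equation for $S_{t+j,t}$, each monomial contains a factor $R$, a directed cycle, or a path from $t+1$ to $t+j$. All are $O(\varepsilon^{j-1})$. That order is attained only by a path of total advance $j-1$ with no further factor. Hence the three equations \eqref{sp}, divided by $\varepsilon$, $\varepsilon^L$ and $\varepsilon^{j-1}$ respectively, are analytic at $\varepsilon=0$.

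At $\varepsilon=0$ the first equation reads $(1-\chi^2\Pi)Q'=0$. The second expresses $(1-\chi^2\Pi^{\mathsf T})R'$ in terms of the $b_j$. With $b(z)=\sum_jb_jz^{j-1}$, the sum over paths turns the third into
\[
b(z)=\frac\chi{1-\chi z^2b(z)}\pmod{z^L}.
\]
This determines each $b_j$ from the earlier ones, so the rescaled Jacobian is again invertible. The rescaled equations thus have an analytic solution, which by uniqueness is our branch.

The solution at $\varepsilon=0$ is $b(z)=\chi\,\mathsf c(\chi^2z^2)$ modulo $z^L$, where $\mathsf c(x)=1+x\,\mathsf c(x)^2$ generates the Catalan numbers $\mathsf c_j=\frac1{j+1}\binom{2j}j$. For $L=2j$, equation \eqref{deriv} becomes
\[
\frac{d\Sigma_L^*}{d\eta}=\frac L2\,\varepsilon^{L-2}\big([z^{L-2}]\,b(z)^2+O(\varepsilon)\big)=j\,\mathsf c_j\chi^{2j}\eta^{j-1}+O(\eta^{j-1/2}).
\]
Analyticity in $\eta$ improves the error to $O(\eta^j)$. Integrating from $\Sigma_L^*(0)=0$ gives the first formula of Theorem~\ref{catalan}.

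\subsection{Odd lengths}

For odd $L$, reduction modulo $L$ maps each parity class of $\mathbb Z_{2L}$ bijectively onto $\mathbb Z_L$. Copy the solution $(Q,R,K)$ of length $L$ onto each class, and set all entries between the classes to zero. The even and odd spins decouple, so $F$ doubles, and so do the other two terms of \eqref{action}.

The equations obtained by differentiating $F$ within a class are those of length $L$. Flipping all even-time spins, together with their noises, shows that $F$ is even under a joint sign change of the entries between the classes. The remaining equations therefore read $0=0$. At $\eta=0$ this solution reduces to the starting point for length $2L$. By uniqueness, $\Sigma_{2L}^*=2\Sigma_L^*$.

\end{document}
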